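\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newtheorem*{thms}{Theorem SS}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\pp{{\mathfrak p}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}

\title{Dense orbits and G-spaces without metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Sigma(X)$ be the family of countable dense linearly independent subsets of a locally convex space $X$. Schenke and Shkarin proved that three properties of a separable infinite dimensional Fr\'echet space are equivalent: $X$ has a continuous norm, $GL(X)$ is transitive on $\Sigma(X)$ (that is, $X$ is a G-space), and every member of $\Sigma(X)$ is an orbit.

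We show that for a separable webbed space of uncountable dimension, each of the last two properties forces $X$ to be a Fr\'echet space. We characterize the complete G-spaces which contain a bounded sequence with dense span. We prove that ZFC does not decide whether every complete G-space with an infinite dimensional bounded set is a Fr\'echet space. Finally, we construct in ZFC a complete countably dimensional locally convex space with a hypercyclic operator. Such a space was previously obtained under the Continuum Hypothesis.
\end{abstract}

\section{Introduction}\label{s1}

The scalar field $\K$ is $\R$ or $\C$, $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. Locally convex spaces are Hausdorff, countable sets are infinite, and dimension means algebraic dimension. The dimension of a set is that of its linear span. A {\it rational combination} is a linear combination with coefficients in $\K\cap(\Q+i\Q)$. A sequence is {\it total} if its span is dense. For a locally convex space $X$, we write $X'$ for its dual, $L(X)$ for the algebra of continuous linear operators on $X$ and $GL(X)$ for the group of invertible elements of $L(X)$.

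An {\it orbit} is a set of the form
$$
O(T,x)=\{T^nx:n\in\Z_+\},\quad\text{where $T\in L(X)$ and $x\in X$.}
$$
If it is dense, then $T$ and $x$ are called {\it hypercyclic}; see \cite{bm} for background. A dense orbit in a non-zero space belongs to the family $\Sigma(X)$ of countable dense linearly independent subsets of $X$.

\begin{definition}
Let $X$ be a locally convex space with $\Sigma(X)\neq\varnothing$. Following \cite{ss}, we call $X$ a {\it G-space} if for all $A,B\in\Sigma(X)$ there is $J\in GL(X)$ with $J(A)=B$. We call $X$ an {\it O-space} if every member of $\Sigma(X)$ is an orbit.
\end{definition}

Grivaux \cite{gri} proved that separable infinite dimensional Banach spaces have both properties. Albanese \cite{alb} extended the second property to Fr\'echet spaces with a continuous norm, while Bonet, Frerick, Peris and Wengenroth \cite{bfpw} showed that it fails for $\K^\N$. The Fr\'echet case was completed by Schenke and Shkarin \cite[Theorem~1.3]{ss}.

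\begin{thms}
For a separable infinite dimensional Fr\'echet space $X$,
$$
\text{$X$ has a continuous norm}\iff\text{$X$ is a G-space}\iff\text{$X$ is an O-space}.
$$
\end{thms}

Our aim is to remove the assumption that $X$ is a Fr\'echet space. We start with the webbed spaces of De~Wilde \cite{dw}, whose definition is recalled in Section~\ref{s3}. This class contains the Fr\'echet spaces and their strong duals. It is stable under closed subspaces, continuous linear images, countable products and countable inductive limits. A webbed space need be neither metrizable nor complete. It turns out that both properties can be moved from the hypothesis of Theorem~SS to its conclusion.

\begin{theorem}\label{web}
For a separable webbed locally convex space $X$ of uncountable dimension, the following are equivalent$:$
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{web}.1)] $X$ is a Fr\'echet space with a continuous norm$;$
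\item[\rm(\ref{web}.2)] $X$ is a G-space$;$
\item[\rm(\ref{web}.3)] every $A\in\Sigma(X)$ is an orbit.
\end{itemize}
\end{theorem}

This describes all webbed G-spaces, since a countably dimensional space is never a G-space. Indeed, a member of $\Sigma(X)$ then extends to a Hamel basis in $\Sigma(X)$, and deleting one vector gives a member of $\Sigma(X)$ which is not a basis. Theorem~\ref{web} shows, for instance, that the spaces of test functions, of distributions and of real analytic functions all contain countable dense linearly independent sets which are not orbits.

Problem~6.3 of \cite{ss} asks for a description of the complete G-spaces, and of those among them which carry a hypercyclic operator. We answer both parts for spaces with a total bounded sequence. Every separable Fr\'echet space has such a sequence. The answer involves two conditions on $X$.
\begin{itemize}\itemsep=-2pt
\item[(N)] Every countably dimensional subspace of $X$ has a continuous norm.
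\item[(S)] If $S_n\subseteq X$ are at most countable and $0\in\overline{S_n}$ for all $n\in\N$, then there are $s_n\in S_n$ with $s_n\to0$.
\end{itemize}
Condition (S) is the strict Fr\'echet--Urysohn property of Gerlits and Nagy \cite{gn}, restricted to countable sets. It holds in every metrizable space.

\begin{theorem}\label{com}
Let $X$ be a separable infinite dimensional complete locally convex space.
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{com}.1)] If $X$ satisfies {\rm(S)}, then $X$ has a total bounded sequence and
$$
\text{$X$ satisfies {\rm(N)}}\iff\text{$X$ is a G-space}\iff\text{$X$ is an O-space}.
$$
\item[\rm(\ref{com}.2)] If $X$ has a total bounded sequence, then $X$ is a G-space if and only if it satisfies {\rm(N)} and {\rm(S)}. Every such G-space carries a hypercyclic operator.
\end{itemize}
\end{theorem}

The {\it character} of $X$ is the least size of a base of neighborhoods of $0$. A {\it pseudo-intersection} of a family $\mathcal F$ of sets is an infinite set $M$ such that $M\setminus F$ is finite for all $F\in\mathcal F$. The cardinal $\pp$ is the least size of a family of subsets of $\N$ which has no pseudo-intersection although all its finite intersections are infinite. One has $\aleph_1\leq\pp\leq2^{\aleph_0}$, and Martin's Axiom gives $\pp=2^{\aleph_0}$; see \cite{bl}.

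\begin{corollary}\label{cp}
For a separable infinite dimensional complete locally convex space of character less than $\pp$, condition {\rm(N)}, being a G-space and being an O-space are equivalent. The bound is optimal$:$ there is a separable complete locally convex space of character $\pp$ with a continuous norm which is neither a G-space nor an O-space.
\end{corollary}

The same threshold governs countable dense homogeneity of powers of $\R$ \cite{sz,hz}. It is natural to ask next whether `webbed' in Theorem~\ref{web} can be replaced by `complete'. Here set theory is unavoidable. We write CH for the Continuum Hypothesis and IIA for the Invariant Ideal Axiom, which Hru\v s\'ak and Shibakov \cite{hs} proved to be consistent with ZFC.

\begin{theorem}\label{ind}
The following statements hold.
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{ind}.1)] Under {\rm IIA}, conditions {\rm(\ref{web}.1)--(\ref{web}.3)} are equivalent for every separable sequentially complete locally convex space with an infinite dimensional bounded set.
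\item[\rm(\ref{ind}.2)] If $\pp>\aleph_1$, then there is a complete non-metrizable G-space with a total bounded sequence.
\item[\rm(\ref{ind}.3)] Under {\rm CH}, there is a complete G-space in which every bounded set is finite dimensional.
\end{itemize}
The spaces in {\rm(\ref{ind}.2)} and {\rm(\ref{ind}.3)} are also O-spaces and have continuous norms.
\end{theorem}

Thus the assertion that every complete G-space with an infinite dimensional bounded set is a Fr\'echet space is independent of ZFC. By (\ref{ind}.3), the characterization (\ref{com}.2) cannot be extended in ZFC to all complete spaces. We do not know whether ZFC alone provides a complete non-metrizable G-space.

Problem~6.2 of \cite{ss} asks whether a complete countably dimensional locally convex space can carry a hypercyclic operator. Shkarin \cite{orb} constructed an example under CH. We show that no additional axiom is needed, and that every metrizable example can be turned into a complete one.

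\begin{theorem}\label{cd}
Let $E$ be a countably dimensional metrizable locally convex space and let $x$ be a hypercyclic vector for $T\in L(E)$. Then $E$ has a stronger complete locally convex topology in which $T$ is continuous and $O(T,x)$ is dense.

In particular, there is a complete countably dimensional locally convex space with a continuous linear operator for which every non-zero vector is hypercyclic.
\end{theorem}

The necessity parts of our results rest on one theorem. A {\it disk} in $X$ is a bounded absolutely convex set $D$. Its span, normed by the Minkowski functional $p_D$ of $D$, is denoted by $X_D$ and embeds continuously into $X$. If $X_D$ is complete, $D$ is a {\it Banach disk}. A set $S\subseteq X$ is {\it sequentially dense} if each point of $X$ is the limit of a sequence in $S$.

\begin{theorem}\label{tool}
Let $X$ be a G-space or an O-space which contains an infinite dimensional Banach disk. Then
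\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{tool}.1)] every countable dense subset of $X$ is sequentially dense$;$
\item[\rm(\ref{tool}.2)] $X$ is a Baire space$;$
\item[\rm(\ref{tool}.3)] if $X$ is complete, then $X$ satisfies {\rm(N)}.
\end{itemize}
\end{theorem}

Dobrowolski, Krupski and Marciszewski \cite{dkm} proved that countable dense homogeneous topological vector spaces are Baire. Lemma~\ref{esc} and the proof of (\ref{tool}.2) adapt their argument. The adaptation is needed because only linearly independent sets are available here, and because the definition of an O-space supplies no homeomorphisms.

Section~\ref{s2} contains the proof of Theorem~\ref{tool}. Theorems~\ref{web}, \ref{com}, \ref{ind} and \ref{cd} are proved in Sections~\ref{s3}--\ref{s6}, in this order. Section~\ref{s7} lists what remains open.

\section{Proof of Theorem~\ref{tool}}\label{s2}

As in \cite{ss}, a seminorm $p$ is {\it non-trivial} if $\ker p$ has infinite codimension, and a set is {\it $p$-independent} if its elements are linearly independent modulo $\ker p$.

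\begin{lemma}\label{per}
Let $D$ be an infinite dimensional Banach disk in a locally convex space $X$ and let $F$ be a subspace of $X$ of at most countable dimension. Given $x_n\in X$ and $\epsilon_n>0$ for $n\in\N$, there are $u_n\in X_D$ with $p_D(u_n)<\epsilon_n$ such that the vectors $x_n+u_n$ are linearly independent modulo $F$.

If $\epsilon_n\to0$ and $(x_n)$ lists a dense set, each element infinitely often, then $\{x_n+u_n:n\in\N\}\in\Sigma(X)$. In particular, $\Sigma(X)\neq\varnothing$ if $X$ is separable.
\end{lemma}

\begin{proof}
The Banach space $X_D$ has uncountable dimension. Hence we can choose inductively a sufficiently small $u_n\in X_D$ outside $F+\spann\{x_1,\dots,x_n,u_1,\dots,u_{n-1}\}$. Under the additional assumptions, each $x_m$ is the limit of a subsequence of $(x_n+u_n)$.
\end{proof}

The next lemma lets us treat G-spaces and O-spaces together. The idea of following the passages of an orbit from one set to another is taken from \cite[Section~4.2]{ss}.

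\begin{lemma}\label{pass}
Let $X$ be a G-space or an O-space and $B\in\Sigma(X)$. Let $C\subseteq X\setminus B$ be a countable set such that $B\cup C$ is linearly independent. Then there is $T\in L(X)$ such that $T$ is injective on $C$, $T(C)\subseteq B\cup C$ and $T(C)\cap B$ is infinite.
\end{lemma}

\begin{proof}
We have $B\cup C\in\Sigma(X)$. In a G-space, take $T\in GL(X)$ with $T(B\cup C)=B$. In an O-space, write $B\cup C=O(T,x)$. This orbit is infinite, so the vectors $T^nx$ are pairwise distinct and $T$ is injective on it. Since $B$ and $C$ are both infinite, there are infinitely many $n$ with $T^nx\in C$ and $T^{n+1}x\in B$.
\end{proof}

\begin{lemma}\label{esc}
Let $X\neq\{0\}$ be a locally convex space in which every countable dense set is sequentially dense. Let $S$ be a countable dense set, let $N_k$, $k\in\N$, be nowhere dense sets and let $y\in X$. Then some sequence in $S$ converges to $y$ and has only finitely many terms in each $N_k$.
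\end{lemma}

\begin{proof}
We may assume that $y=0$ and $0\in N_1\subseteq N_2\subseteq\dots$. Take a dense sequence $(x_n)$ of non-zero vectors. The dense set $S\setminus N_n$ contains a sequence converging to $x_n$. Let $C_n$ be its range. Then $0\notin\overline{C_n}=C_n\cup\{x_n\}$. The set $\bigcup_nC_n$ is countable and dense, so it contains a sequence converging to $0$. Only finitely many terms of this sequence lie in $C_1\cup\dots\cup C_{k-1}$, and the remaining terms lie outside $N_k$.
\end{proof}

For the rest of this section, $X$ is a G-space or an O-space and $D$ is an infinite dimensional Banach disk in $X$.

\subsection{Proof of (\ref{tool}.1)}

By translation, it suffices to find a sequence converging to $0$ in a given countable dense set $S$. Let $(x_n)$ list $S$, each element infinitely often. Take a linearly independent sequence $(c_j)$ in $X_D$ with $p_D(c_j)\to0$, and let $C$ be its range. Lemma~\ref{per} gives a set $B=\{x_n+u_n:n\in\N\}\in\Sigma(X)$, linearly independent modulo $\spann C$, with $p_D(u_n)\to0$.

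By Lemma~\ref{pass}, there are $T\in L(X)$ and injective sequences $(j_k)$ and $(n_k)$ in $\N$ such that $Tc_{j_k}=x_{n_k}+u_{n_k}$. Hence $x_{n_k}=Tc_{j_k}-u_{n_k}\to0$.

\subsection{Proof of (\ref{tool}.2)}

Choose linearly independent $e_n\in X_D$ with $p_D(e_n)\leq2^{-n}$ and put
$$
K=\Bigl\{\sum_{n=1}^\infty t_ne_n:|t_n|\leq1\ \text{for all $n$}\Bigr\}.
$$
This convex set is compact in $X_D$, and therefore compact and metrizable in $X$. Being compact, it is nowhere dense in $X$. If $V$ is relatively open in $K$ and $v\in V$, then $(1-t)v+tK\subseteq V$ for small $t>0$, so $V$ is infinite dimensional. It follows that $K$ has no isolated points. Picking one point from each member of a countable base of $K$, we also obtain a countable linearly independent set $C$ which is dense in $K$.

Suppose that $X$ is not Baire. Then some neighborhood of $0$ is meager, and hence so is $X$. Write $X=\bigcup_kN_k$ with closed nowhere dense sets $N_k$ satisfying $K\subseteq N_1\subseteq N_2\subseteq\dots$. By Lemma~\ref{per}, there is $B_0=\{b_n:n\in\N\}\in\Sigma(X)$ which is linearly independent modulo $\spann C$. By (\ref{tool}.1) and Lemma~\ref{esc}, for each $n$ there is a sequence in $B_0\setminus N_n$ which converges to $b_n$ and has finitely many terms in each $N_k$. Let $B$ be the union of the ranges of these sequences. Only the sequences with $n<k$ can meet $N_k$. Thus
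$$
B\in\Sigma(X),\qquad B\cap K=\varnothing,\qquad B\cap N_k\ \text{is finite for every $k$}.
$$

Let $T$ be the operator given by Lemma~\ref{pass} for $B$ and $C$. Let $V_k$ be the interior, relative to $K$, of the closed set $K\cap T^{-1}(N_k)$. By the Baire theorem for $K$, the set $\bigcup_kV_k$ is dense in $K$. Since $T$ is injective on $C$ and $B\cap N_k$ is finite, all but finitely many $c\in C\cap V_k$ satisfy $Tc\in C$. As $K$ has no isolated points, the set $\{c\in C:Tc\in C\}$ is dense in every $V_k$, and so in $K$. By continuity, $T(K)\subseteq K$. Hence $T(C)\cap B=\varnothing$, contrary to the choice of $T$.

\subsection{Proof of (\ref{tool}.3)}

We first show that $X$ has a non-trivial continuous seminorm. Otherwise its topology is $\sigma(X,X')$, and by completeness we may identify $X$ with $\K^\Lambda$ for an infinite set $\Lambda$. Let $C$ be a countable set of unit coordinate vectors and let $f\in X'\setminus\{0\}$. Take $B\in\Sigma(X)$ linearly independent modulo $\spann C$. Since $\ker f$ is nowhere dense, we may assume that $B\cap\ker f=\varnothing$. For any $T\in L(X)$, the functional $f\circ T$ depends on finitely many coordinates, and so vanishes at all but finitely many points of $C$. Thus $T(C)\cap B$ is finite, which contradicts Lemma~\ref{pass}.

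Fix a non-trivial continuous seminorm $p$ and a countable dense set $S$. The spaces $\ker p+\spann L$, with $L\subseteq S$ finite, are closed and proper, hence nowhere dense. By Lemma~\ref{esc}, each $x\in S$ is the limit of a sequence $(s^x_k)_k$ in $S$ which has finitely many terms in each of these spaces. Let $(x_n)$ list $S$, each element infinitely often. Choose inductively $b_n=s^{x_n}_{k_n}$ with
$$
k_n\geq n\quad\text{and}\quad b_n\notin\ker p+\spann\{b_1,\dots,b_{n-1}\}.
$$
Then $B=\{b_n:n\in\N\}$ is dense and $p$-independent. It suffices to find a continuous norm on each countably dimensional subspace $E$ containing $B$.

{\bf Case 1:} $X$ is a G-space. Extend $B$ to a Hamel basis $A$ of $E$ and take $J\in GL(X)$ with $J(A)=B$. Then $p\circ J$ is a norm on $E$.

{\bf Case 2:} $X$ is an O-space. Let $\{z_k:k\in M\}$, where $M\subseteq\N$, be a Hamel basis of $N=E\cap\ker p$. Extend $B$ to a Hamel basis $\widetilde B$ of an algebraic complement of $N$ in $E$. For $k\in M$, choose pairwise disjoint sets $B_k\subseteq B$ with $|B_k|=2^k-1$ and put
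$$
a_k=z_k-\sum_{b\in B_k}b,\qquad A_k=B_k\cup\{a_k\},\qquad A=\widetilde B\cup\{a_k:k\in M\}.
$$
Then $A$ is a Hamel basis of $E$ and $A\in\Sigma(X)$. For $y\in E$, let $\supp y\subseteq A$ be the support of $y$ in this basis. The sets $A_k=\supp z_k$ are pairwise disjoint and $|A_k|=2^k$. The support of a vector of $N$ is a finite union of these sets. By the uniqueness of binary expansions, it is determined by its cardinality.

Write $A=O(T,x)$. Then $T$ maps $A$ injectively into itself, so $T(E)\subseteq E$ and $\supp Ty=T(\supp y)$ for $y\in E$. Suppose that $y\in E\setminus\{0\}$ and $p(y)=p(Ty)=0$. Then $y$ and $Ty$ belong to $N$ and have supports of the same size. Hence $T(\supp y)=\supp y$. This is impossible, as one sees from the largest $n$ with $T^nx\in\supp y$. Therefore $p+p\circ T$ is a norm on $E$. This completes the proof of Theorem~\ref{tool}.

\section{Proof of Theorem~\ref{web}}\label{s3}

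A locally convex space $X$ is {\it webbed} if there are sets $C_{n_1,\dots,n_k}\subseteq X$, indexed by the finite sequences of positive integers, with the following two properties. First,
$$
X=\bigcup_nC_n\quad\text{and}\quad C_{n_1,\dots,n_k}=\bigcup_nC_{n_1,\dots,n_k,n}.
$$
Second, for each infinite sequence $(n_k)$ there are $\rho_k>0$ such that $\sum_k\lambda_kx_k$ converges in $X$ whenever $x_k\in C_{n_1,\dots,n_k}$ and $0\leq\lambda_k\leq\rho_k$.

\begin{lemma}\label{w1}
A webbed space $X$ of uncountable dimension contains an infinite dimensional Banach disk.
\end{lemma}

\begin{proof}
Choose $(n_k)$ inductively so that every $C_{n_1,\dots,n_k}$ has uncountable dimension. Pick linearly independent vectors $x_k\in\rho_kC_{n_1,\dots,n_k}$. The series $\Phi(t)=\sum_kt_kx_k$ converges for $t\in[0,1]^\N$, and by linearity for every bounded scalar sequence $t$. In particular $x_k\to0$, so $\Phi:\ell_1\to X$ is continuous. Let $D$ be the image of the unit ball of $\ell_1$. Then $X_D$ is isometric to $\ell_1/\ker\Phi$ and contains every $x_k$.
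\end{proof}

The next lemma is classical \cite{dw}. We include the short proof.

\begin{lemma}\label{w2}
A webbed Baire locally convex space $X$ is a Fr\'echet space.
\end{lemma}

\begin{proof}
Choose $(n_k)$ so that no $C_{n_1,\dots,n_k}$ is meager, and put $W_k=\rho_k(C_{n_1,\dots,n_k}-C_{n_1,\dots,n_k})$. Each $\overline{W_k}$ is a neighborhood of $0$. Every series $\sum_kw_k$ with $w_k\in W_k$ converges, so each neighborhood of $0$ contains $W_k$ for all large $k$. Hence the sets $\overline{W_k}$ form a base at $0$ and $X$ is metrizable.

Let $V_k$ be the closure of $W_k$ in the completion $\widehat X$. The $V_k$ are neighborhoods of $0$ in $\widehat X$, and each neighborhood of $0$ contains all but finitely many of them. For $z\in V_1$, choose successively $w_k\in W_k$ with $z-w_1-\dots-w_k\in V_{k+1}$. Then $z=\sum_kw_k\in X$. Thus $V_1\subseteq X$ and $X=\widehat X$.
\end{proof}

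\begin{proof}[{\bf Proof of Theorem~\ref{web}}]
By Theorem~SS, (\ref{web}.1) implies the other two conditions. Assume (\ref{web}.2) or (\ref{web}.3). By Lemmas~\ref{w1} and~\ref{per}, $X$ contains an infinite dimensional Banach disk and $\Sigma(X)\neq\varnothing$. By (\ref{tool}.2), $X$ is Baire, and by Lemma~\ref{w2} it is a Fr\'echet space. Theorem~SS now provides a continuous norm.
\end{proof}

\section{Proof of Theorem~\ref{com} and Corollary~\ref{cp}}\label{s4}

We use four results of Schenke and Shkarin. They are, in this order, Lemma~4.1, Theorem~1.5, Lemma~5.3 and Lemma~1.2 of \cite{ss}.

\begin{lemma}\label{old}
Let $X$ be a locally convex space.
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] If $X$ is sequentially complete and $x_n\to0$, then $D=\{\sum_nt_nx_n:\|t\|_1\leq1\}$ is a Banach disk and $\spann\{x_n:n\in\N\}$ is dense in $X_D$.
\item[\rm(b)] Let $p$ be a continuous seminorm on $X$ and $D$ a Banach disk. If $A$ and $B$ are countable $p$-independent dense subsets of $X_D$, then $J(A)=B$ for some $J\in GL(X)$.
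\item[\rm(c)] If $X$ has a non-trivial continuous seminorm and a Banach disk $D$ such that $X_D$ is separable and dense in $X$, then $X$ carries a hypercyclic operator.
\item[\rm(d)] A G-space with a hypercyclic operator is an O-space.
\end{itemize}
\end{lemma}

The following lemma shows that (S) can replace metrizability in the argument of \cite[Lemma~4.2]{ss}.

\begin{lemma}\label{sd}
Let $A$ and $B$ be countable dense subsets of a complete locally convex space $X$ satisfying {\rm(S)}. Then $A$ and $B$ are dense subsets of $X_D$ for some Banach disk $D$.
\end{lemma}

\begin{proof}
Let $(r_n)$ list the set $R$ of rational combinations of $A\cup B$, each element infinitely often. Apply (S) to each of the three sequences of sets $\{r_n/k:k\in\N\}$, $n(A-r_n)$ and $n(B-r_n)$. We obtain $t_n>0$, $a_n\in A$ and $b_n\in B$ with
$$
t_nr_n\to0,\qquad n(a_n-r_n)\to0,\qquad n(b_n-r_n)\to0.
$$
Merge these sequences into one and let $D$ be given by Lemma~\ref{old}(a). Then $\spann R$ is a dense subspace of $X_D$, and so $R$ is dense in $X_D$. Since $p_D(a_n-r_n)\leq1/n$ and $p_D(b_n-r_n)\leq1/n$, the closures of $A$ and of $B$ in $X_D$ contain $R$.
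\end{proof}

For the converse, we encode a whole sequence of sets in a single member of $\Sigma(X)$.

\begin{lemma}\label{gs}
A complete G-space $X$ with a total bounded sequence satisfies {\rm(S)}.
\end{lemma}

\begin{proof}
Rescale the sequence so that it tends to $0$. By Lemma~\ref{old}(a), there is a Banach disk $K$ such that $X_K$ is separable and dense in $X$. Then $\varnothing\neq\Sigma(X_K)\subseteq\Sigma(X)$. Elements of $GL(X)$ map Banach disks to Banach disks. Since $X$ is a G-space, it follows that
\begin{equation}\label{ed}
\text{each $A\in\Sigma(X)$ is a dense subset of $X_D$ for some Banach disk $D$.}
\end{equation}

Let $S_n$ be as in (S). Fix $f\in X'$ and $y\in X$ with $f(y)=1$. For $n\in\N$ put
\begin{align*}
V_n&=\{x\in X:|f(x)-n|<1/2\},\\
Z_n&=\{ny+u+\mu s:\ u\in X_K,\ s\in S_n,\ \mu>1+np_K(u)\}.
\end{align*}
Let also $V_0=X\setminus\overline{\bigcup_{n\geq1}V_n}$ and $Z_0=X$. The open sets $V_n$, $n\in\Z_+$, are pairwise disjoint and have dense union. Each $Z_n$ contains a countable dense subset of $X$. For $n\geq1$, this is seen by letting $u$ run through a countable dense subset of $X_K$, taking $\mu=2+np_K(u)$ and using $0\in\overline{S_n}$. Hence
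$$
Z=\bigcup_{n\in\Z_+}(Z_n\cap V_n)
$$
contains a countable dense subset of $X$. Moreover, if $z\in Z$, then $z+u\in Z$ for all $u\in X_K$ with $p_K(u)$ sufficiently small. By Lemma~\ref{per}, $Z$ contains a set $B\in\Sigma(X)$ which is linearly independent modulo $\K y$.

Apply (\ref{ed}) to $A=B\cup\{y\}$. Then $y\in X_D$ and $B$ is dense in $X_D$. Since $ny\in V_n$, there is $b_n\in B\cap V_n$ with $p_D(b_n-ny)<1/n$. As $Z\cap V_n\subseteq Z_n$, we can write $b_n=ny+u_n+\mu_ns_n$ with $u_n\in X_K$, $s_n\in S_n$ and $\mu_n>1+np_K(u_n)$. Thus
$$
s_n=\mu_n^{-1}(b_n-ny)-\mu_n^{-1}u_n.
$$
The first term tends to $0$ in $X_D$ and the second in $X_K$. Hence $s_n\to0$ in $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{com}}

Assume (S). By Lemma~\ref{sd}, there is a Banach disk $D$ with $X_D$ separable and dense in $X$. Hence $X$ has a total bounded sequence, $D$ is infinite dimensional and $\Sigma(X)\neq\varnothing$. If $X$ is a G-space or an O-space, then (N) holds by (\ref{tool}.3).

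Conversely, assume (N) and let $A,B\in\Sigma(X)$. Some continuous seminorm $p$ on $X$ is a norm on $\spann(A\cup B)$. Then $p$ is non-trivial, and $A$ and $B$ are $p$-independent. By Lemmas~\ref{sd} and~\ref{old}(b), $J(A)=B$ for some $J\in GL(X)$. So $X$ is a G-space. By Lemma~\ref{old}(c,d), it carries a hypercyclic operator and is an O-space. This proves (\ref{com}.1). Statement (\ref{com}.2) follows from (\ref{com}.1) and Lemma~\ref{gs}.

\subsection{Proof of Corollary~\ref{cp}}

For the first assertion, it suffices to verify (S) in a space with a base $\mathcal B$ at $0$ of size less than $\pp$. Let $S_n$ be as in (S) and let $P$ be the countable set $\bigcup_n(S_1\times\dots\times S_n)$. For $U\in\mathcal B$ and $k\in\N$, let $P(U,k)$ consist of the tuples in $P$ which have length at least $k$ and all entries in $U$. There are fewer than $\pp$ such sets and their finite intersections are infinite. So they have a pseudo-intersection $M\subseteq P$. Choose distinct $t_n\in M$ such that $t_n$ has length at least $n$, and let $s_n$ be the $n$th entry of $t_n$. Then $s_n\in S_n$ and $s_n\to0$.

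All our examples use the following standard fact, a version of which also appears in \cite{orb}.

\begin{lemma}\label{lsc}
Let $H$ be a complete locally convex space and let $Q$ be a family of lower semicontinuous seminorms $H\to[0,\infty]$. Then
$$
H_Q=\{x\in H:q(x)<\infty\ \text{for all $q\in Q$}\}
$$
is complete in the topology generated by $Q$ and the topology of $H$.
\end{lemma}

\begin{proof}
A Cauchy net $(x_i)$ in $H_Q$ has a limit $x$ in $H$. If $q\in Q$ and $q(x_i-x_j)\leq\epsilon$ for $i,j\geq i_0$, then $q(x_i-x)\leq\epsilon$ for $i\geq i_0$ by lower semicontinuity. So $x\in H_Q$ and $x_i\to x$ in $H_Q$.
\end{proof}

For a family $\mathcal A$ of subsets of $\N$, let $\lambda(\mathcal A)$ be the space $H_Q$, where $H=\ell_1$ and $Q$ consists of the seminorms
$$
q_M(x)=\sum_{n\in M}n|x(n)|,\qquad M\in\mathcal A.
$$
This space is complete, has a continuous norm and has character at most $\max\{|\mathcal A|,\aleph_0\}$. If $e_n$ are the unit coordinate vectors, then $(e_n/n)$ is a total bounded sequence in it.

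To prove the second assertion, take a family $\mathcal F$ of size $\pp$ as in the definition of $\pp$, and let $X=\lambda(\{\N\setminus F:F\in\mathcal F\})$. Let $(x_m)$ be a dense sequence of finitely supported vectors and put
$$
S=\{x_m+e_n/n:\ n>m,\ x_m(n)=0\}.
$$
We have $q_{\N\setminus F}(e_n/n)=0$ for $n\in F$, and finite intersections of members of $\mathcal F$ are infinite. Hence each $x_m$ lies in $\overline S$, and $S$ is dense.

Suppose that a sequence $s_k=x_{m_k}+e_{n_k}/n_k$ in $S$ tends to $0$. Since $0\notin S$ and $m_k<n_k$, we have $n_k\to\infty$. As $\mathcal F$ has no pseudo-intersection, there is $F\in\mathcal F$ with $n_k\notin F$ for infinitely many $k$. For these $k$ we get $q_{\N\setminus F}(s_k)\geq1$, a contradiction. Thus $S$ is not sequentially dense. By Lemma~\ref{old}(a) and (\ref{tool}.1), $X$ is neither a G-space nor an O-space. Its character is at most $\pp$, and equals $\pp$ by the first assertion.

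\section{Proof of Theorem~\ref{ind}}\label{s5}

\subsection{Proof of (\ref{ind}.1)}

The axiom IIA concerns tame, weakly closed, invariant ideals on countable groomed groups. We need only the following special case. Let $G$ be a countable topological group such that
\begin{itemize}\itemsep=-2pt
\item[(i)] every dense subset of $G$ contains a sequence with infinite range which converges in $G$;
\item[(ii)] whenever a somewhere dense set $Y\subseteq G$ is the disjoint union of nowhere dense sets $Y_k$, $k\in\N$, there are infinite sets $P_j\subseteq\N$, $j\in\N$, such that $\bigcup_{k\in M}Y_k$ is somewhere dense for every $M\subseteq\N$ having infinite intersection with each $P_j$.
\end{itemize}
In the terminology of \cite{hs}, (i) implies that $G$ is groomed, and (ii) says that the ideal of nowhere dense sets is tame. This ideal is always invariant and weakly closed. Thus IIA asserts that one of the following holds:
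\begin{itemize}\itemsep=-2pt
\item[(I)] there are countably many nowhere dense sets such that every convergent sequence with infinite range meets one of them in an infinite set;
\item[(II)] there are somewhere dense sets $H_j$, $j\in\N$, such that for every non-empty open $U\subseteq G$ some $H_j\setminus U$ is nowhere dense.
\end{itemize}

The proof of the next lemma follows the way in which the theorem of Hru\v s\'ak and Ramos-Garc\'\i a on Fr\'echet--Urysohn groups \cite{hr} is derived from IIA in \cite{hs}. Lemma~\ref{esc} takes the place of the Fr\'echet--Urysohn property.

\begin{lemma}\label{met}
Assume {\rm IIA}. Let $X\neq\{0\}$ be a separable locally convex space in which every countable dense set is sequentially dense. Then $X$ is metrizable.
\end{lemma}

\begin{proof}
Let $G$ be a countable dense additive subgroup of $X$. A subset of $G$ is nowhere dense in $G$ if and only if it is nowhere dense in $X$. Lemma~\ref{esc}, applied with $y=0$ and with $\{0\}$ among the sets $N_k$, shows that (i) holds and that (I) fails.

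Let $Y$ and $Y_k$ be as in (ii), and let $U\subseteq\overline Y$ be a non-empty open subset of $X$. The set $Y\cup(G\setminus U)$ is dense in $X$. By Lemma~\ref{esc}, each $y\in G\cap U$ is the limit of a sequence in this set which has finitely many terms in each $Y_k$. After finitely many terms are deleted, the sequence lies in $U$ and hence in $Y$. Let $P_y$ be the infinite set of those $k$ for which it meets $Y_k$. If $M\cap P_y$ is infinite for every $y\in G\cap U$, then the closure of $\bigcup_{k\in M}Y_k$ contains $G\cap U$. This proves (ii).

Therefore (II) holds. Let $O_j\neq\varnothing$ be the interior of the closure of $H_j$ in $X$. Given a neighborhood $W$ of $0$, choose a non-empty open $U\subseteq X$ with $\overline U-\overline U\subseteq W$, and then $j$ with $H_j\setminus U$ nowhere dense. The open set $O_j\setminus\overline U$ lies in the closure of $H_j\setminus U$, so it is empty. Hence $O_j-O_j\subseteq W$. Thus the sets $O_j-O_j$ form a countable base at $0$.
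\end{proof}

Let $X$ be as in (\ref{ind}.1). By Lemma~\ref{old}(a), it contains an infinite dimensional Banach disk, and $\Sigma(X)\neq\varnothing$ by Lemma~\ref{per}. If (\ref{web}.2) or (\ref{web}.3) holds, then $X$ is metrizable by (\ref{tool}.1) and Lemma~\ref{met}. Being sequentially complete, it is a Fr\'echet space. All the required implications now follow from Theorem~SS.

\subsection{Proof of (\ref{ind}.2)}

Let $\mathcal A$ be a family of $\aleph_1$ infinite subsets of $\N$ with pairwise finite intersections. If $\pp>\aleph_1$, then $\lambda(\mathcal A)$ is a G-space and an O-space by Corollary~\ref{cp}. If it were metrizable, its topology would be generated by the $\ell_1$-norm and the seminorms $q_M$ with $M$ in a countable subfamily $\mathcal A_0$. Take $L\in\mathcal A\setminus\mathcal A_0$. The sequence $(e_n/n)_{n\in L}$ tends to $0$ in each of these seminorms, while $q_L(e_n/n)=1$ for $n\in L$. Hence $\lambda(\mathcal A)$ is not metrizable.

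\subsection{Proof of (\ref{ind}.3)}

Fix a hypercyclic operator $T_0$ on $\ell_2$ and a dense orbit $A_0$ of $T_0$. A {\it stage} is a triple $(Y,E,\Gamma)$ in which
\begin{itemize}\itemsep=-2pt
\item $Y$ is a Fr\'echet space continuously included in $\ell_2$, and $A_0$ is a dense subset of $Y$;
\item $E$ is a countably dimensional subspace with $A_0\subseteq E\subseteq Y$;
\item $\Gamma\subseteq L(Y)$ is an at most countable semigroup which contains the identity and leaves $E$ invariant.
\end{itemize}
A stage $(Y_1,E_1,\Gamma_1)$ {\it follows} $(Y,E,\Gamma)$ if $Y_1$ is continuously included in $Y$, $E\subseteq E_1$, and the restriction to $Y_1$ of every member of $\Gamma$ belongs to $\Gamma_1$.

For every countable chain of stages $(Y_i,E_i,\Gamma_i)$, there is a stage which follows all of them. It consists of $\bigcap_iY_i$ with the supremum of the induced topologies, the space $\bigcup_iE_i$, and the restrictions of the members of all $\Gamma_i$. The set $A_0$ remains dense because the traces of the open subsets of the individual $Y_i$ form a base.

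\begin{lemma}\label{kill}
Let $(Y,E,\Gamma)$ be a stage and let $Z\subseteq\ell_2$ be a set which is not contained in any finite dimensional subspace of $E$. Then $(Y,E,\Gamma)$ is followed by a stage $(Y_1,E,\Gamma_1)$ such that $Z$ is not a bounded subset of $Y_1$.
\end{lemma}

\begin{proof}
We may assume that $Z\subseteq Y$. Let $d$ be an invariant metric defining the topology of $Y$ and write $\Gamma=\{g_i:i\in\N\}$. Let $(r_n)$ list the rational combinations of a Hamel basis of $E$, each infinitely often. We choose $a_n\in A_0$, $z_n\in Z$ and $f_n\in Y'$ by induction. At step $n$, use the density of $A_0$ to find $a_n$ with
$$
d(a_n,r_n)<1/n\quad\text{and}\quad|f_j(g_i(a_n-r_n))|<1/n\ \ \text{for $i\leq n$ and $j<n$}.
$$
Put $L_n=\spann\{r_m,\ g_i(a_m-r_m):i,m\leq n\}\subseteq E$. Choose $z_n\in Z\setminus L_n$, and then $f_n\in Y'$ which vanishes on $L_n$ and satisfies $f_n(z_n)=n$.

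The seminorm $q=\sup_n|f_n|:Y\to[0,\infty]$ is lower semicontinuous, finite on $E=\bigcup_nL_n$ and unbounded on $Z$. By construction, $q(g_i(a_n-r_n))\leq1/n$ for $i\leq n$. Let $Q=\{q\circ g:g\in\Gamma\}$. By Lemma~\ref{lsc}, $Y_Q$ is a Fr\'echet space. It contains $E$, and $\Gamma$ acts on it by continuous operators. Let $Y_1$ be the closure of $E$ in $Y_Q$ and let $\Gamma_1$ consist of the restrictions of the members of $\Gamma$ to $Y_1$. Since $a_n-r_n\to0$ in $Y_Q$, the set $A_0$ is dense in $Y_1$. Since $q$ is continuous on $Y_1$, the set $Z$ is not a bounded subset of $Y_1$.
\end{proof}

Using CH, list the non-empty at most countable subsets of $\ell_2$ as $Z_\alpha$, $\alpha<\omega_1$, each uncountably often. We build a chain of stages $(Y_\alpha,E_\alpha,\Gamma_\alpha)$, starting from $(\ell_2,\spann A_0,\{T_0^n:n\in\Z_+\})$. At limit ordinals we use the construction described before Lemma~\ref{kill}. The passage from $\alpha$ to $\alpha+1$ consists of two moves, each of which is skipped if its condition fails.
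\begin{itemize}
\item[1.] If $Z_\alpha\subseteq E_\alpha$ and $Z_\alpha\in\Sigma(Y_\alpha)$, use Theorem~SS to find $J\in GL(Y_\alpha)$ with $J(A_0)=Z_\alpha$. Pass to the semigroup generated by $\Gamma_\alpha$, $J$ and $J^{-1}$, and to the span of the images of $E_\alpha$ under this semigroup.
\item[2.] If $Z_\alpha$ is not contained in a finite dimensional subspace of the current space $E$, apply Lemma~\ref{kill} to $Z_\alpha$.
\end{itemize}

Let $X=\bigcap_{\alpha<\omega_1}Y_\alpha$, with the supremum of the induced topologies. As a projective limit of complete spaces, $X$ is complete. It has a continuous norm, contains every $E_\alpha$, and has $A_0$ as a dense subset. Every member of every $\Gamma_\alpha$ restricts to an element of $L(X)$.

If $Z_\alpha$ is a bounded subset of $X$, then it is bounded in $Y_{\alpha+1}$, so the second move was skipped. Hence $Z_\alpha$ lies in a finite dimensional subspace of $E_{\alpha+1}$. This shows that all bounded subsets of $X$ are finite dimensional. Applied to singletons, it also shows that $X=\bigcup_\alpha E_\alpha$.

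Now let $A\in\Sigma(X)$. There is $\alpha$ with $A=Z_\alpha\subseteq E_\alpha$. Since $X$ is dense in $Y_\alpha$, we have $A\in\Sigma(Y_\alpha)$. The first move provides $J\in GL(X)$ with $J(A_0)=A$. Thus $X$ is a G-space. As $T_0$ is hypercyclic on $X$, it is an O-space by Lemma~\ref{old}(d).

\section{Proof of Theorem~\ref{cd}}\label{s6}

Fix a free ultrafilter $\mathcal U$ on $\N$. We strengthen the topology of $E$ in such a way that the sequences witnessing the density of the orbit still converge along $\mathcal U$. The following lemma shows that this leaves enough seminorms to make $E$ complete.

\begin{lemma}\label{ult}
Let $E$ be a countably dimensional subspace of a locally convex space $H$ and let $z\in H\setminus E$. For each $i\in\N$, let $(v^i_k)_{k\in\N}$ be a sequence in $E$ converging to $0$. Then there is a lower semicontinuous seminorm $q:H\to[0,\infty]$ which is finite on $E$ and satisfies
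$$
q(z)=\infty\quad\text{and}\quad\lim_{k\to\mathcal U}q(v^i_k)=0\ \ \text{for every $i\in\N$}.
$$
\end{lemma}

\begin{proof}
Let $(e_n)$ be a Hamel basis of $E$. We choose integers $1=m_1<m_2<\dots$ and functionals $f_n\in H'$ by induction. Given $m_n$, the Hahn--Banach theorem provides $f_n$ with
\begin{equation}\label{u1}
f_n(z)=n,\qquad f_n(e_i)=0\ \ (i\leq n),\qquad f_n(v^i_k)=0\ \ (i\leq n,\ k<m_n).
\end{equation}
Then we take $m_{n+1}>m_n$ so large that
\begin{equation}\label{u2}
|f_j(v^i_k)|\leq1/n\quad\text{for $i,j\leq n$ and $k\geq m_{n+1}$}.
\end{equation}
Put $I_n=\{k\in\N:m_n\leq k<m_{n+1}\}$. Using (\ref{u1}) for $j>n$ and (\ref{u2}) for $j<n$, we obtain
\begin{equation}\label{u3}
|f_j(v^i_k)|\leq\frac1{n-1}\quad\text{whenever $i<n$, $k\in I_n$ and $j\neq n$}.
\end{equation}

Since $\mathcal U$ is an ultrafilter, we can take $M$ to be either the set of even or the set of odd positive integers so that $\bigcup_{n\in M}I_n\in\mathcal U$. Define
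$$
q=\sup_{j\in\N\setminus M}|f_j|.
$$
This seminorm is lower semicontinuous. By (\ref{u1}), it is finite on $E$ and infinite at $z$. By (\ref{u3}), $q(v^i_k)\to0$ as $k\to\infty$ within $\bigcup_{n\in M}I_n$, and hence along $\mathcal U$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{cd}}]
Let $H$ be the completion of $E$ and extend $T$ continuously to $H$. Let $R$ be the set of rational combinations of a Hamel basis of $E$. For each $r\in R$, choose $a^r_k\in O(T,x)$ with $a^r_k\to r$ as $k\to\infty$. Let $Q$ be the family of all lower semicontinuous seminorms $q:H\to[0,\infty]$ which are finite on $E$ and satisfy
\begin{equation}\label{u4}
\lim_{k\to\mathcal U}q\bigl(T^j(a^r_k-r)\bigr)=0\quad\text{for all $r\in R$ and $j\in\Z_+$}.
\end{equation}
This family contains every continuous seminorm on $H$. It is closed under finite sums and under the map $q\mapsto q\circ T$.

Only countably many sequences occur in (\ref{u4}). All of them lie in $E$ and converge to $0$, so Lemma~\ref{ult} gives $H_Q=E$. By Lemma~\ref{lsc}, $Q$ defines a complete locally convex topology $\tau$ on $E$, stronger than the original one. The operator $T$ is $\tau$-continuous. By (\ref{u4}) with $j=0$, the $\tau$-closure of $O(T,x)$ contains $R$, and $R$ is dense in $E$ in every vector topology. This proves the first assertion.

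For the second, take a hypercyclic operator $T$ on $\ell_2$ with a hypercyclic vector $x$, and apply the first assertion to $E=\spann O(T,x)$. Every non-zero vector of $E$ has the form $P(T)x$ with a non-zero polynomial $P$. On any locally convex space, such a vector is hypercyclic whenever $x$ is; see \cite[Chapter~1]{bm} or \cite[Lemma~1.2]{orb}.
\end{proof}

\section{Open problems and remarks}\label{s7}

The assumption on bounded sets in (\ref{ind}.1) is automatic for a bornological space $X$ with $\Sigma(X)\neq\varnothing$. Indeed, if all bounded subsets of $X$ were finite dimensional, every linear functional on $X$ would be continuous. Each linearly independent set would then lie in a closed affine hyperplane. Thus, under IIA, the complete bornological G-spaces are exactly the separable infinite dimensional Fr\'echet spaces with a continuous norm.

For arbitrary complete spaces, Theorem~\ref{ind} shows that ZFC cannot prove this description. We have not decided whether ZFC refutes it.

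\begin{question}
Can a complete non-metrizable G-space be constructed in {\rm ZFC}?
\end{question}

Under IIA, all bounded subsets of such a space would be finite dimensional. A related question on countable dense homogeneous vector spaces is raised in \cite{dkm}.

A positive answer to the next problem would extend the characterization (\ref{com}.2) to all complete spaces with an infinite dimensional bounded set.

\begin{question}
Does every complete G-space with an infinite dimensional bounded set have a total bounded sequence?
\end{question}

Finally, we derived (S) for G-spaces only.

\begin{question}
Does every complete O-space with a total bounded sequence satisfy {\rm(S)}? Equivalently, is it a G-space?
\end{question}

By (\ref{ind}.1), the last two problems have positive answers under IIA, so a counterexample to either would require an additional axiom.

\end{document}
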